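\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage{esint}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\def\bR{\mathbb{R}}
\def\bT{\mathbb{T}}
\def\bM{\mathbb{M}}
\def\fA{\mathfrak{A}}
\def\sfb{{\sf b}}
\def\sfQ{{\sf Q}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cM{\mathcal{M}}
\def\cR{\mathcal{R}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\ep{\varepsilon}

\title[The exact range of mixed norms]
{Parabolic equations with coefficients measurable in time and one spatial variable: the exact range of mixed norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
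We study non-divergence form parabolic equations whose leading coefficients, $a^{11}$ included, are measurable in time and one spatial variable and have small mean oscillation in the other variables. Suppose that $a^{11}$ differs from a product $\alpha(t)h(x^1)$ by a factor with values in $[1,\rho^2]$, and put $k=(\rho-1)/(\rho+1)$. We prove unique solvability in $W^{1,2}_{q,p}$ when $k<p-1<k^{-1}$ and $k^2<(p-1)(q-1)<k^{-2}$. For every other pair $(p,q)$ the a priori estimate fails for some coefficient of this type. Dirichlet and oblique derivative problems in a half-space are solved in the same range.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the equation
\begin{equation}\label{eq}
Lu:=u_t-a^{ij}(t,x)u_{x^ix^j}-b^i(t,x)u_{x^i}-c(t,x)u=f
\end{equation}
in $(0,T)\times\Omega$, where $\Omega$ is $\bR^d$ or $\bR^d_+=\{(x^1,x'):x^1>0\}$. The data belong to $L_{q,p}=L_q((0,T);L_p(\Omega))$ with $p,q\in(1,\infty)$, and we look for $u$ with $u,u_x,u_{xx},u_t\in L_{q,p}$.

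Our aim is to find all $(p,q)$ for which \eqref{eq} is uniquely solvable when
\begin{itemize}
\item[(i)] all the $a^{ij}$ are measurable in $(t,x^1)$ and VMO in $x'$;
\item[(ii)] $a^{11}$ is locally close in the mean to $\alpha(t)h(x^1)\theta(t,x^1)$, where $\alpha,h,\theta$ are measurable and $1\le\theta\le\rho^2$.
\end{itemize}
Condition (ii) asks for no regularity. It follows from (i) and ellipticity with $\rho^2=\sup a^{11}/\inf a^{11}$. Put $k=(\rho-1)/(\rho+1)$. The answer is
\begin{equation}\label{adm}
k<p-1<\frac1k,\qquad k^2<(p-1)(q-1)<\frac1{k^2},
\end{equation}
where $1/0=\infty$. We call such pairs \emph{admissible}. They form an open set which is invariant under $(p,q)\mapsto(p',q')$. The first condition says that $p_-<p<p_+$, where $p_\pm=2\rho/(\rho\mp1)$.

Kim and Krylov \cite{KK} solved \eqref{eq} for $p=q=2$ when all the $a^{ij}$ are measurable functions of $(t,x^1)$. For other exponents the theory has required more of $a^{11}$. Kim \cite{Kim} treated $q\ge p\ge2$, assuming that $a^{11}$ is measurable in $t$ and VMO in $x$, and that the coefficients do not depend on $x'$ if $p=2$. Dong \cite{Dong} reached all $p=q$, and Dong and Kim \cite{DK} all $p$ and $q$, also with Muckenhoupt weights. In these two papers $a^{11}$ may be rough in $t$ or in $x^1$, but not in both. All these assumptions on $a^{11}$ correspond to $\rho=1$, for which every pair is admissible. We do not consider weights.

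Much less was known for $\rho>1$, even when $d=1$ and $p=q$. Krylov \cite{Kr16} proved solvability for $p$ near $2$ and gave counterexamples for $p\notin[3/2,3]$. The closest work is the recent paper of Dong and Li \cite{DL}, also for $d=1$ and $p=q$. They prove solvability for $|p-2|<c/\rho$ with a small absolute constant $c$, show that the estimate fails at $p_-$ and $p_+$, and leave the endpoints of the solvability interval undetermined. Our results show that this interval is exactly $(p_-,p_+)$, in every dimension. They also give the exact range for $q\ne p$, which is not a product of intervals. For example, when $p=2$ it is $1+k^2<q<1+k^{-2}$.

The main step is an estimate for positive solutions of $B_t=(aB)_{xx}$ on a circle. We obtain it by differentiating the squared distance, in an $H^{-1}$ metric, from $B(t,\cdot)$ to a convex set designed for the pair $(p,q)$. The idea of solving an obstacle problem and using the vanishing of derivatives on level sets comes from the recent work on Riesz transforms \cite{OSS} and on the Beurling--Ahlfors transform \cite{BA}. The convex set and the resulting inequality appear to be new. The passage to general equations uses the level set method of \cite{CP,Shen,AM}. Our counterexamples alternate splittings of $u_{xx}$ and $u_t$, as in \cite{DL}, which in turn follows \cite{AFS}. For mixed norms we need a different sequence of splittings, and those in time have to be synchronized over all $x$.

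Section \ref{s:main} contains the statements and the application to a half-space. Section \ref{s:1d} treats one space dimension. The solvability theorem is proved in Section \ref{s:proof} and its sharpness in Section \ref{s:sharp}.

We use the following notation. A \emph{cylinder} of side $r$ is a set
$$
Q=Q_r(t,x)=(t-r^2,t)\times\big(x+(-r/2,r/2)^d\big).
$$
We put $2Q=Q_{2r}(t,x)$ and $Q_r=Q_r(0,0)$. By $[U]_{q,p,Q}$ we denote the $L_{q,p}(Q)$ norm with both measures normalized to mass one, and $[U]_{p,Q}=[U]_{p,p,Q}$. Constants $N$ may change from line to line.

\section{Main results}\label{s:main}

\begin{assumption}\label{A1}
The coefficients are real measurable functions on $\bR^{d+1}$, $a^{ij}=a^{ji}$, and for some $\delta\in(0,1)$ and $K>0$,
$$
|b^i|+|c|\le K,\qquad \delta|\xi|^2\le a^{ij}\xi^i\xi^j\le\delta^{-1}|\xi|^2\quad(\xi\in\bR^d).
$$
\end{assumption}

For $\rho\ge1$ let $\fA=\fA_d(\delta,\rho)$ be the class of matrices $\bar a(t,x^1)$ which satisfy Assumption \ref{A1} and for which
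\begin{equation}\label{class}
\bar a^{11}=\alpha(t)h(x^1)\theta(t,x^1),\qquad \delta\le\alpha,h\le\delta^{-1},\quad 1\le\theta\le\rho^2,
\end{equation}
with measurable $\alpha,h,\theta$. This class is invariant under translations, parabolic dilations, and time reversal.

\begin{assumption}[$\rho,\ep_0$]\label{A2}
There is $R_0>0$ such that for every cylinder $Q$ of side at most $R_0$ one can find $\bar a\in\fA$, depending on $Q$, with
$$
\fint_Q|a-\bar a|\,dx\,dt\le\ep_0 .
$$
\end{assumption}

The norm in $W^{1,2}_{q,p}$ is the sum of the $L_{q,p}$ norms of $u,u_x,u_{xx},u_t$. The subspace $\mathring W^{1,2}_{q,p}$ is defined by $u(0,\cdot)=0$. The substitution $t\mapsto T-t$ gives the terminal value problem considered in \cite{Kim}.

\begin{theorem}\label{T1}
Let $\rho\ge1$, let $(p,q)$ be admissible, and let $0<T<\infty$. There is $\ep_0=\ep_0(d,\delta,\rho,p,q)>0$ such that, under Assumptions \ref{A1} and \ref{A2} $(\rho,\ep_0)$, for every $f\in L_{q,p}((0,T)\times\bR^d)$ the equation $Lu=f$ has a unique solution $u\in\mathring W^{1,2}_{q,p}((0,T)\times\bR^d)$. Moreover,
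\begin{equation}\label{est}
\|u\|_{W^{1,2}_{q,p}((0,T)\times\bR^d)}\le N\|Lu\|_{L_{q,p}((0,T)\times\bR^d)},
\end{equation}
where $N=N(d,\delta,\rho,p,q,K,R_0,T)$.
\end{theorem}

\begin{remark}
Suppose that $a$ is VMO in $x'$, and let $\tilde a(t,x^1)$ be its average over the $x'$-section of $Q$. If $a^{11}(t,x)\le\rho^2a^{11}(t,y)$ for all $t,x,y$, then Assumption \ref{A2} holds for every $\ep_0$ with $\bar a=\tilde a$. If $a^{11}$ is VMO in $x$, let $\alpha(t)$ be its average over the spatial section of $Q$. Then Assumption \ref{A2} holds for every $\ep_0$ with $\rho=1$, $\bar a=\alpha\tilde a/\tilde a^{11}$, and $\delta^3$ in place of $\delta$. Thus Theorem \ref{T1} contains the main theorem of \cite{Kim}.
\end{remark}

No pair can be added to \eqref{adm}, not even on the boundary.

\begin{theorem}\label{T2}
Let $d\ge1$, $\rho>1$, $T>0$, and let $(p,q)\in(1,\infty)^2$ not be admissible. There is a measurable function $a(t,x^1)$ with $1\le a\le\rho^2$ such that, for
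$$
Lu=u_t-au_{x^1x^1}-\Delta_{x'}u,
$$
no constant $N$ makes \eqref{est} true for all $u\in C_0^\infty((0,T)\times\bR^d)$.
\end{theorem}

The reflection argument of \cite{Kim} gives the following consequence.

\begin{theorem}
Let $(p,q)$ be admissible, $0<T<\infty$, and $\ell\in\bR^d$ with $\ell^1>0$. There is $\ep_0=\ep_0(d,\delta,\rho,p,q,\ell)>0$ such that, under Assumptions \ref{A1} and \ref{A2} $(\rho,\ep_0)$, for every $f\in L_{q,p}((0,T)\times\bR^d_+)$ the equation $Lu=f$ has a unique solution in $\mathring W^{1,2}_{q,p}((0,T)\times\bR^d_+)$ with $u=0$ on $\{x^1=0\}$. The same holds with the boundary condition $\ell^ju_{x^j}=0$.
\end{theorem}

\begin{proof}
Extend $b^1$ and $a^{1j}=a^{j1}$, $j\ge2$, oddly in $x^1$, and the other coefficients evenly. This operation preserves $\fA$. A cylinder meeting $\{x^1=0\}$ lies in a symmetric one of twice the side. Hence the extended coefficients satisfy Assumption \ref{A2} $(\rho,N(d)\ep_0)$ with $R_0/2$. Extend $f$ oddly and apply Theorem \ref{T1}. By uniqueness the solution is odd, so it solves the Dirichlet problem. Conversely, the odd extension of any solution of that problem solves the extended equation, which gives uniqueness. Even extensions treat the condition $u_{x^1}=0$. The oblique condition reduces to this one under $x\mapsto(x^1,x'-x^1\ell'/\ell^1)$. This map does not alter $a^{11}$ or dependence on $(t,x^1)$ only, and it changes $\delta,\ep_0,R_0$ by factors depending on $d$ and $\ell$.
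\end{proof}

\section{Parabolic equations in one space dimension}\label{s:1d}

Let $\bT=\bR/4\mathbb Z$, and let $\alpha(t)$, $h(x)$, $\theta(t,x)$ be smooth functions on $\bR\times\bT$ with the bounds in \eqref{class}. Let $\sigma$ be the probability measure on $\bT$ proportional to $dx/h$, and put
$$
Eg=\int_\bT g\,d\sigma,\qquad \cD g=hg_{xx}.
$$
The operator $\cD$ is self-adjoint and nonpositive in $L_2(\sigma)$.

\begin{theorem}\label{T3}
Let $(p,q)$ be admissible, $0<T<\infty$, and let $B$ solve
$$
B_t=\alpha\cD(\theta B)\quad\text{in }(0,T)\times\bT,\qquad B(0,\cdot)=1 .
$$
Then $\int_0^T(EB^p)^{q/p}\,dt\le NT$, where $N=N(\delta,\rho,p,q)$.
\end{theorem}

We prove the theorem after three lemmas. The function $B$ is smooth and strictly positive on $[0,T]\times\bT$, and $EB(t,\cdot)=1$. By H\"older's inequality we may increase $p$ and $q$ within the admissible set. So we assume that
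$$
p\ne2,\qquad q>p,\qquad 1<\Pi:=(p-1)(q-1)<k^{-2}.
$$
Set
$$
\mu=\frac{p-1}{p-2},\qquad \gamma=\frac p{q-p},\qquad s=\operatorname{sign}(p-2).
$$
The numbers $\mu$, $\mu-1$, $2\mu-1$, and $\mu+\gamma=\frac{\Pi-1}{(p-2)(q-p)}$ all have the sign $s$. A computation gives
\begin{equation}\label{j}
j:=\frac{\mu^2}{2\mu-1}-\frac{\mu(\mu-1)^2}{(2\mu-1)(\mu+\gamma)}=\frac{\Pi}{\Pi-1}>\frac1{1-k^2}=\frac{(1+\rho)^2}{4\rho}.
\end{equation}
For $1\le\theta\le\rho^2$ we have $(\theta+\rho)^2\le\theta(1+\rho)^2<4\theta\rho j$. Hence there is $\ep=\ep(\rho,p,q)>0$ such that, for all such $\theta$ and all real $z,y$,
\begin{equation}\label{quad}
\theta z(z-y)\ge\rho(zy-jy^2)+\ep(z^2+y^2).
\end{equation}

Fix $\lambda=\lambda(p)>0$ with $\lambda^{\mu-1}\le1/4$ and $(2\lambda)^{\mu-1}\le1/4$. Then choose $M\ge2$ and $R\ge M$ so large that, on $[0,T]\times\bT$,
\begin{equation}\label{MR}
M^{\gamma+1}\ge B^q,\qquad R\ge2\lambda MB^{p-2},\qquad (R/M)^{\mu-1}\ge\rho B\ \text{ if }p>2 .
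\end{equation}
The constants $N$ below do not depend on $M$ or $R$.

We now define the convex set. Let $\sfb\in L_2((0,R)\times\bT)$ satisfy $E\sfb(\nu,\cdot)=1$ for almost all $\nu$. Put
$$
F(\nu,x)=\int_0^\nu\sfb(\nu',x)\,d\nu'\quad(\nu\le R),\qquad F(\nu,x)=\nu\quad(\nu>R).
$$
Let $I(w)=(0,w)$ if $p>2$ and $I(w)=(w,\infty)$ if $p<2$. For $m>0$ put $\varphi_m(\nu)=m^{1-\mu}\nu^\mu$ and
$$
g_m(w,x)=\int_{I(w)}\big(F(\nu,x)-\varphi_m(\nu)\big)\nu^{\mu-2}\,d\nu,\qquad
\Gamma_m(\sfb)=E\max_{0\le w\le R}g_m(w,\cdot).
$$
We have $|F(\nu,x)|\le\sqrt\nu\,\|\sfb(\cdot,x)\|_{L_2(0,R)}$ for $\nu\le R$. So if $p<2$, then $g_m(w,x)\to-\infty$ as $w\downarrow0$, and we set $g_m(0,x)=-\infty$. In both cases the maximum is attained for almost all $x$, and its absolute value is at most a constant times $1+\|\sfb(\cdot,x)\|^2_{L_2(0,R)}$. Since $\Gamma_m(\sfb)$ is convex in $\sfb$ and in $m^{1-\mu}$, it is continuous in $\sfb\in L_2$ and in $m$. Taking $w=m$ and using $EF(\nu,\cdot)=\nu$, we get
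\begin{equation}\label{pos}
\Gamma_m(\sfb)\ge\Gamma_m(1)=c_0m^\mu\quad(m\le R),\qquad c_0:=\int_{I(1)}(\nu-\nu^\mu)\nu^{\mu-2}\,d\nu>0 .
\end{equation}
Let $\cK_0$ be the set of all $\sfb$ as above such that
\begin{equation}\label{con}
\Gamma_m(\sfb)\le c_0m^{\mu+\gamma}\qquad\text{for }1\le m\le M .
\end{equation}
It is convex, closed in $L_2$, and contains $1$. For orientation, if $\sfb$ is continuous, positive, and independent of $\nu$, and $R$ is large, then $\Gamma_m(\sfb)=c_0m^\mu E\sfb^p$.

Let $\cG=(-\cD)^{-1}$ on functions of mean zero, and let $H^{-1}$ be the completion of these functions for the inner product $\langle f,g\rangle_{-1}=E[f\,\cG g]$. Let $\cK$ be the closure of $\cK_0$ in the affine Hilbert space $\cH=1+L_2((0,R);H^{-1})$. In the next three lemmas $t$ is fixed. We regard $B=B(t,\cdot)$ as an element of $\cH$ independent of $\nu$, and $\sfb$ denotes its projection onto $\cK$. Thus
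\begin{equation}\label{vi}
\int_0^R\langle B-\sfb,\tilde\sfb-\sfb\rangle_{-1}\,d\nu\le0\qquad\text{for all }\tilde\sfb\in\cK .
\end{equation}

The first lemma uses the regularity argument of Brezis and Stampacchia \cite{BS}.

\begin{lemma}\label{L1}
The projection $\sfb$ belongs to $\cK_0$.
\end{lemma}

\begin{proof}
Let $J_\tau=(1-\tau\cD)^{-1}$, $\tau>0$, act in the variable $x$. It preserves positivity, constants, and $E$. Since $\max_wJ_\tau g_m\le J_\tau\max_wg_m$, it maps $\cK_0$ into itself. It is continuous from $\cH$ to $L_2$, so $J_\tau\cK\subset\cK_0$. Take $\tilde\sfb=J_\tau\sfb$ in \eqref{vi}. As $J_\tau\sfb-\sfb=\tau\cD J_\tau\sfb$, we obtain
$$
\int_0^RE(J_\tau\sfb)^2\,d\nu\le\int_0^RE[\sfb J_\tau\sfb]\,d\nu\le\int_0^RE[BJ_\tau\sfb]\,d\nu ,
$$
where the middle term is the pairing of $H^{-1}$ with $H^1$. Hence $J_\tau\sfb$ is bounded in $L_2$ as $\tau\downarrow0$. Therefore $\sfb\in L_2$, $J_\tau\sfb\to\sfb$ in $L_2$, and $\sfb\in\cK_0$.
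\end{proof}

Let $m_*$ be the largest $m\in[2,M]$ for which equality holds in \eqref{con}, and let $m_*=2$ if there is none. Let $W(x)$ be the largest maximizer of $g_{m_*}(\cdot,x)$ on $[0,R]$.

\begin{lemma}\label{L2}
We have $\sfb(\nu,x)=B(x)$ for almost all $(\nu,x)$ with $W(x)<\nu<R$.
\end{lemma}

\begin{proof}
Fix $\nu_0\in(0,R)$, $m_1>m_*$, and $\eta>0$. Let $A$ be the set of $x$ such that
\begin{equation}\label{gap}
\max_{w\le\nu_0}g_m(w,x)\ge\eta+\max_{\nu_0\le w\le R}g_m(w,x)
\end{equation}
for $m=m_1$. If $0<w<w'$, then
$$
g_m(w,x)-g_m(w',x)=s\int_w^{w'}(\varphi_m-F)\nu^{\mu-2}\,d\nu
$$
decreases in $m$. So \eqref{gap} holds on $A$ for all $m\le m_1$.

Let $\chi(\nu)$ and $\psi(x)$ be bounded, with $\chi=0$ on $(0,\nu_0)$, $\psi=0$ off $A$, and $E\psi=0$. Replacing $\sfb$ by $\sfb+\tau\chi\psi$ adds $\tau\psi(x)\xi(w)$ to $g_m(w,x)$, where $\xi$ is bounded, independent of $m$, and constant on $[0,\nu_0]$. By \eqref{gap}, for small $|\tau|$ and all $m\le m_1$ the maximum of $g_m(\cdot,x)$ changes by exactly $\tau\psi(x)\xi(\nu_0)$. Thus $\Gamma_m$ does not change. For $m\in[m_1,M]$ the inequality \eqref{con} is strict, uniformly in $m$, and $\Gamma_m$ changes by $O(\tau)$. Hence $\sfb+\tau\chi\psi\in\cK_0$ for small $|\tau|$, and \eqref{vi} yields
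$$
\int_0^R\chi(\nu)\,E\big[\psi\,\cG(B-\sfb(\nu,\cdot))\big]\,d\nu=0 .
$$
It follows that, for almost every $\nu>\nu_0$, the function $\cG(B-\sfb(\nu,\cdot))$ is constant almost everywhere on $A$. It belongs to $W^2_2(\bT)$ by Lemma \ref{L1}, so its second derivative vanishes almost everywhere on $A$. That is, $\sfb(\nu,\cdot)=B$ there. As $m_1\downarrow m_*$ and $\eta\downarrow0$, the sets $A$ cover $\{W<\nu_0\}$. Finally let $\nu_0$ run over the rationals.
\end{proof}

\begin{lemma}\label{L3}
Let $Z=\int_0^R(B-\sfb)\,d\nu$. Then $E[\theta BZ]\ge N^{-1}(EB^p)^{q/p}-N$.
\end{lemma}

\begin{proof}
Put
$$
\beta=m_*^{1-\mu},\quad y=\beta W^{\mu-1},\quad \Gamma=\Gamma_{m_*}(\sfb),\quad \cE=E[Wy^2],\quad \cS=E[W(B^2+y^2)].
$$

\emph{Step 1: an identity.} We have $\varphi_{m_*}(W)=Wy$ and $\partial_wg_m=s(F-\varphi_m)w^{\mu-2}$. Since $W$ is a maximizer,
$$
\Delta:=s\big(F(W,\cdot)-Wy\big)
$$
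is nonnegative and vanishes where $W<R$. In particular, $Wy^2\le\|\sfb(\cdot,x)\|^2_{L_2(0,R)}$ where $W<R$, so all the expectations below are finite. By Lemma \ref{L2}, $F$ coincides for $W\le\nu\le R$ with the linear function $l(\nu)=\nu B-Z$. Hence
\begin{equation}\label{Z}
Z=W(B-y)-s\Delta .
\end{equation}

In the formula $\Gamma=Eg_{m_*}(W,\cdot)$ we may replace $F$ by $l$. Indeed, $EF(\nu,\cdot)=\nu=El(\nu)$ for all $\nu$. If $p>2$, this gives $E[(F-l)1_{W>\nu}]=0$ for $\nu<R$. If $p<2$, then $F=l$ for $W<\nu<R$, and $E(F-l)=0$ for $\nu>R$. Integrating in $\nu$, we find
$$
s\beta\Gamma=E\Big[\frac{WBy}{\mu}-\frac{Zy}{\mu-1}-\frac{Wy^2}{2\mu-1}\Big].
$$
Together with \eqref{Z} this becomes
\begin{equation}\label{id}
E[WBy]=\frac{\mu^2}{2\mu-1}\cE-\mu(\mu-1)s\beta\Gamma+|\mu|E[\Delta y].
\end{equation}

\emph{Step 2: variation of $m$.} Using $w=W$ in the definition of $\Gamma_m$, we get
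\begin{equation}\label{tan}
c_0m^{\mu+\gamma}\ge\Gamma_m(\sfb)\ge\Gamma-\frac{m^{1-\mu}-\beta}{|2\mu-1|\beta^2}\,\cE,\qquad 1\le m\le M .
\end{equation}
If $m_*>2$, the two extreme terms agree at $m=m_*$. Comparing their left derivatives there gives $(\mu+\gamma)\beta\Gamma\le(\mu-1)\cE/|2\mu-1|$. Thus
\begin{equation}\label{tan2}
s\beta\Gamma\le\frac{\mu-1}{(2\mu-1)(\mu+\gamma)}\cE+N .
\end{equation}
This is also true if $m_*=2$. In that case $0\le\Gamma\le N$ by \eqref{pos} and \eqref{con}, which suffices for $p>2$. For $p<2$ we have $\beta>1$, and \eqref{tan} with $m=1$ gives in addition $\cE\le N$.

Since $\mu(\mu-1)>0$, we obtain from \eqref{id}, \eqref{tan2}, and \eqref{j} that
$$
E[WBy]\ge j\cE+|\mu|E[\Delta y]-N .
$$
Now \eqref{Z} and \eqref{quad} give
\begin{equation}\label{diss}
E[\theta BZ]\ge\ep\cS+E\big[\Delta(\rho|\mu|y-s\theta B)\big]-N\ge\ep\cS-N .
\end{equation}
The last step is clear for $p<2$. For $p>2$ it holds because $y\ge\rho B$ on $\{W=R\}$ by \eqref{MR}.

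We also have
\begin{equation}\label{mstar}
m_*^{\gamma+1}\le N_1(1+\cS),\qquad N_1=N_1(p,q)\ge1 .
\end{equation}
Indeed, if $m_*>2$, then $\beta\Gamma=c_0m_*^{\gamma+1}$. This is at most $N(1+\cS)$ by \eqref{tan2} if $p>2$, and by \eqref{id} if $p<2$.

\emph{Step 3: comparison of $\cS$ with $EB^p$.} We claim that
\begin{equation}\label{Bp}
EB^p\le N(m^\gamma+\cS/m)\qquad\text{for }m_*\le m\le M .
\end{equation}
Put $w(x)=\lambda mB^{p-2}$, so that $2w\le R$, and let $A=\{W\le w/2\}$. Off $A$ we have $B^p\le2WB^2/(\lambda m)$. On $A$ we have $F(W,\cdot)=\varphi_{m_*}(W)\ge0$, and so $F\ge B\nu/2$ for $w\le\nu\le R$. By the choice of $\lambda$, $\varphi_m\le B\nu/4$ on $[w,2w]$. Therefore, on $A$,
\begin{equation}\label{gain}
\int_w^{2w}(F-\varphi_m)\nu^{\mu-2}\,d\nu\ge N^{-1}Bw^\mu=N^{-1}\lambda^\mu m^\mu B^p .
\end{equation}

If $p<2$, test $\Gamma_m$ with $w$ on $A$ and with $R$ off $A$. Apart from \eqref{gain}, all contributions are nonnegative, because $\varphi_m\le B\nu/4$ for $\nu\ge w$ and $\varphi_m\le\nu$ for $\nu\ge R$.

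If $p>2$, test $\Gamma_m$ with $2w$ on $A$ and with $W$ off $A$. The intervals $(0,W)$ contribute $Eg_m(W,\cdot)\ge\Gamma\ge0$. On $A$ the function $F-\varphi_m$ is concave on $[W,w]$ and nonnegative at both ends, so this interval also contributes a nonnegative amount.

In both cases $m^\mu E[B^p1_A]\le N\Gamma_m(\sfb)\le Nm^{\mu+\gamma}$, and \eqref{Bp} follows.

Define $m$ by $m^{\gamma+1}=N_1(1+\cS)$. Then $m\ge m_*$ by \eqref{mstar}. If $m\le M$, then \eqref{Bp} gives $EB^p\le Nm^\gamma$. Since $\gamma q/p=\gamma+1$, we get $(EB^p)^{q/p}\le N(1+\cS)$. If $m>M$, the same bound follows from \eqref{MR}. Combining it with \eqref{diss} proves the lemma.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T3}}]
In a Hilbert space, half the squared distance to a closed convex set is continuously differentiable, and its gradient at a point is the point minus its projection. Hence $\Phi(t)=\frac12\operatorname{dist}_\cH(B(t,\cdot),\cK)^2$ satisfies
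$$
\Phi'(t)=\int_0^R\langle B-\sfb,\alpha\cD(\theta B)\rangle_{-1}\,d\nu=-\alpha E[\theta BZ]\le N-N^{-1}(EB^p)^{q/p}.
$$
Integrate this inequality, using $\Phi(0)=0$ and $\Phi(T)\ge0$.
\end{proof}

\begin{corollary}\label{C1}
Let $a\in\fA_1(\delta,\rho)$ and let $(p,q)$ be admissible. If $U\in L_2(Q_2)$ satisfies $U_t=(aU)_{xx}$ in the sense of distributions, then
$$
\|U\|_{L_{q,p}(Q_1)}\le N(\delta,\rho,p,q)\|U\|_{L_2(Q_2)}.
$$
\end{corollary}

\begin{proof}
Extend $h$ and $\theta$ periodically from $|x|<2$. Mollify the three factors of $a$ to obtain smooth $a_n=\alpha_nh_n\theta_n$ converging to $a$ almost everywhere. Take $0\le\phi\in C_0^\infty(Q_1)$ with $\|\phi\|_{L_{q',p'}}=1$. Let $v=v_n\ge0$ be the periodic solution of
$$
v_t+a_nv_{xx}=-\phi,\qquad v=0\ \text{ for }t\ge0 .
$$
Multiplying the equation by $v_{xx}$ shows that $v_n$ is bounded in $W^{1,2}_2(Q_2)$ for fixed $\phi$.

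Let $B$ be the function of Theorem \ref{T3} for $\alpha_n,h_n,\theta_n$, with initial time $-6$. Then $P=B/h_n$ satisfies $P_t=(a_nP)_{xx}$, and so
$$
\int_\bT\frac{v(-6,x)}{h_n(x)}\,dx=\int_{Q_1}\phi P\,dx\,dt\le N .
$$
Thus $v(-6,x_0)\le N$ for some $x_0$. Outside $\bar Q_1$ the function $v$ is a nonnegative solution of the homogeneous backward equation. Each point of $Q_2\setminus Q_{5/4}$ can be joined to $(-6,x_0)$ by a Harnack chain of bounded length which goes backward in time and avoids $\bar Q_1$. By the Krylov--Safonov Harnack inequality \cite{KS}, $v\le N$ in $Q_2\setminus Q_{5/4}$. The interior $W^{1,2}_2$ estimate then gives $\|v_x\|_{L_2(Q_{7/4}\setminus Q_{3/2})}\le N$.

Let $\zeta$ be smooth, equal to $1$ in $Q_{3/2}$ and to $0$ in $\{t<0\}\setminus Q_{7/4}$. Since $v$ vanishes for $t$ near $0$, we have $\zeta v\in C_0^\infty(Q_2)$. Testing the equation for $U$ with $\zeta v$ gives
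$$
\int U\phi=\int U(\zeta_tv+2a_n\zeta_xv_x+a_n\zeta_{xx}v)+\int U(a-a_n)(\zeta v)_{xx}.
$$
The last integral tends to zero as $n\to\infty$, and the preceding one is bounded by $N\|U\|_{L_2(Q_2)}$. Taking the supremum over $\phi$ finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{s:proof}

Put $S=(0,1)\times\bR^d$ and $X=(-\infty,1)\times\bR^d$. Functions on $S$ are extended by zero to $X$. We use two known results.

First, $\partial_t-\Delta$ is an isomorphism from $\mathring W^{1,2}_{q,p}(S)$ onto $L_{q,p}(S)$ for all $p,q\in(1,\infty)$; see \cite{Kr02}.

Second, by \cite[Theorem 2.2]{KK}, if $\bar a(t,x^1)$ satisfies Assumption \ref{A1} and $f\in L_2(S)$, then $u_t-\bar a^{ij}u_{x^ix^j}=f$ has a unique solution $u\in\mathring W^{1,2}_2(S)$, and $\|u\|_{W^{1,2}_2(S)}\le N(d,\delta)\|f\|_{L_2(S)}$. We write $\cT_{\bar a}f=u_{xx}$ and let $\cT_{\bar a}^*$ be the adjoint operator, which acts on matrix-valued functions.

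We begin with a version of the level set lemma of \cite{CP,Shen,AM}. As in \cite{Kr07}, the passage from $L_p$ to $L_{q,p}$ involves the time variable only.

\begin{lemma}\label{L4}
Let $1\le s<s_1<p<p_1$, $p\le q$, $q/p<q_1/p_1<\infty$, and $A\ge1$. There are $\ep_1>0$ and $N$, depending only on these numbers and $d$, with the following property. Suppose that in every cylinder $Q\subset X$ one can write $U=w+v$ with
$$
[w]_{s,Q}\le Ae_Q,\qquad [v]_{q_1,p_1,Q}\le A\big([U]_{s,2Q}+e_Q\big),
$$
where $e_Q=[f]_{s,2Q}+\ep[U]_{s_1,2Q}$. Suppose also that either $\ep\le\ep_1$ and $U\in L_p(X)$, or $\ep=0$ and $U\in L_s(X)$. Then $\|U\|_{L_{q,p}(X)}\le N\|f\|_{L_{q,p}(X)}$.
\end{lemma}

\begin{proof}
Let $\kappa_1=(q_1/p_1)'$. If $q=p$, put $\omega=1$. If $q>p$, fix $\kappa\in(\kappa_1,(q/p)')$, take a bounded $\omega_0(t)\ge0$ of norm one in $L_{(q/p)'}(\bR)$, and put $\omega=(\bM\omega_0^\kappa)^{1/\kappa}$, where $\bM$ is the maximal operator on $\bR$. Then $\omega$ is bounded, $\omega\ge\omega_0$, and $\|\omega\|_{L_{(q/p)'}}\le N$. By the Coifman--Rochberg theorem \cite{CR},
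\begin{equation}\label{A1w}
\Big(\fint_I\omega^{\kappa_1}\,dt\Big)^{1/\kappa_1}\le N\operatorname*{ess\,inf}_I\omega\qquad\text{for all intervals }I .
\end{equation}
By duality it suffices to prove $\int_X|U|^p\omega\le N\int_X|f|^p\omega$.

Let $\bM_sg(z)$ be the supremum of $[g]_{s,Q}$ over the cylinders $Q\subset X$ containing $z$, and put $G=\bM_sf+\ep\bM_{s_1}U$. By \eqref{A1w}, $\omega$ is an $A_1$ weight on $X$. So $\bM_s$ and $\bM_{s_1}$ are bounded in $L_p(\omega)$, and $\bM_{p_1}$ is of weak type $(p_1,p_1)$ with respect to $\omega$.

Fix a grid of parabolic dyadic cylinders in $X$, of all sizes. Let $\cM(z)$ be the supremum of $[U]_{s,2Q}$ over the dyadic $Q$ containing $z$. Then $|U|\le N\cM$ almost everywhere. For $\lambda>0$ the set $\{\cM>\lambda\}$ is the union of the maximal dyadic $Q$ with $[U]_{s,2Q}>\lambda$. For such a $Q$, the cylinder $4Q$ lies in the double of its grandparent, so $[U]_{s,4Q}\le N\lambda$.

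Let $\Lambda\ge1\ge\eta>0$, and suppose that $Y=Q\cap\{\cM>2\Lambda\lambda,\ G\le\eta\lambda\}$ is nonempty. Then $e_{2Q}\le\eta\lambda$. Decompose $U=w+v$ in $2Q$. By the maximality of $Q$,
$$
Y\subset\{\bM_s(w1_{2Q})>\Lambda\lambda\}\cup\{\bM_{p_1}(v1_{2Q})>\Lambda\lambda\}.
$$
The first set has measure at most $N\eta^s|Q|$. By \eqref{A1w}, its intersection with $Q$ has $\omega$-measure at most $N\eta^{s/\kappa_1'}\omega(Q)$. By H\"older's inequality in $t$ and \eqref{A1w}, the $\omega$-measure of the second set is at most
$$
N(\Lambda\lambda)^{-p_1}\int_{2Q}|v|^{p_1}\omega\le N(\Lambda\lambda)^{-p_1}[v]^{p_1}_{q_1,p_1,2Q}\,\omega(Q)\le N\Lambda^{-p_1}\omega(Q).
$$
Summing over $Q$, we get
$$
\omega\{\cM>2\Lambda\lambda\}\le N(\Lambda^{-p_1}+\eta^{s/\kappa_1'})\,\omega\{\cM>\lambda\}+\omega\{G>\eta\lambda\}.
$$
Take $\Lambda$ large and then $\eta$ small. Multiply by $\lambda^{p-1}$ and integrate over $(0,\lambda_0)$. The integral involving $\cM$ is finite under either hypothesis on $U$, and it can be absorbed because $p_1>p$. Letting $\lambda_0\to\infty$ gives
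$$
\int_X|U|^p\omega\le N\int_X|f|^p\omega+N\ep^p\int_X|U|^p\omega ,
$$
where the last term is absent if $\ep=0$. If $U\in L_p(X)$, it is finite and can be absorbed for small $\ep$.
\end{proof}

Consider the following statement.

\smallskip\noindent$({\rm H}_d)$ \emph{Let $\bar a\in\fA_d(\delta,\rho)$ and let $(p,q)$ be admissible with $q\ge p$. Suppose that either}
\begin{itemize}
\item[(a)] \emph{$U=u_{xx}$, where $u\in W^{1,2}_2(Q_2)$ and $u_t=\bar a^{ij}u_{x^ix^j}$, or}
\item[(b)] \emph{$U\in L_2(Q_2)$ and $U_t=(\bar a^{ij}U)_{x^ix^j}$.}
\end{itemize}
\emph{Then $\|U\|_{L_{q,p}(Q_1)}\le N(d,\delta,\rho,p,q)\|U\|_{L_2(Q_2)}$.}

\smallskip\noindent For $d=1$, (a) implies (b). So $({\rm H}_1)$ follows from Corollary \ref{C1}.

The case $p=q>2$ of $({\rm H}_d)$ is a reverse H\"older inequality on all subcylinders. By the usual covering and interpolation argument, the $L_2$ norm on the right can therefore be replaced by the $L_1$ norm. After scaling, $({\rm H}_d)$ thus gives
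\begin{equation}\label{rh}
[U]_{q,p,Q}\le N[U]_{1,2Q}
\end{equation}
whenever (a) or (b) holds in $2Q$. If $f=0$ in $2Q\subset X$, then $\cT_{\bar a}f$ satisfies (a) there. The same is true for $\cT_{\bar a}^*$ and (b) once $t$ is replaced by $1-t$. We make this substitution without comment whenever we work with adjoints.

\begin{lemma}\label{L5}
Assume $({\rm H}_d)$. For $\bar a\in\fA$ and admissible $(p,q)$, the operators $\cT_{\bar a}$ and $\cT_{\bar a}^*$ extend to bounded operators in $L_{q,p}(S)$, with norms at most $N(d,\delta,\rho,p,q)$.
\end{lemma}

\begin{proof}
Let $\cT$ be either operator, and first let $q\ge p$. Choose an admissible $(p_1,q_1)$ with $p_1>p$ and $q_1/p_1>q/p$. Suppose that $\cT$ is bounded in $L_s$ for some $s\in(1,p)$. For bounded $f$ with compact support put $U=\cT f$, $w=\cT(f1_{2Q})$, and $v=U-w$. Then $[w]_{s,2Q}\le N[f]_{s,2Q}$, and \eqref{rh} gives
$$
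[v]_{q_1,p_1,Q}\le N\big([U]_{s,2Q}+[f]_{s,2Q}\big).
$$
By Lemma \ref{L4} with $\ep=0$, $\cT$ is bounded in $L_{q,p}$.

With $s=2$, this shows that both operators are bounded in $L_p$ for $2<p<p_+$. By duality they are bounded in $L_p$ for $p_-<p<p_+$. We can now take any $s\in(p_-,p)$, which covers all admissible pairs with $q\ge p$. Duality covers $q<p$.
\end{proof}

\begin{lemma}\label{L6}
$({\rm H}_d)$ holds for every $d$.
\end{lemma}

\begin{proof}
Let $d\ge2$ and $\|U\|_{L_2(Q_2)}=1$. In case (a) subtract an affine function of $x$ from $u$. By the parabolic Poincar\'e inequality and the equation, we may then assume $\|u\|_{W^{1,2}_2(Q_2)}\le N$.

Write $Q_r=\sfQ_r\times C_r$, where $\sfQ_r$ is the cylinder in the variables $(t,x^1)$. Let $\partial$ stand for any derivative in $x'$, of any order including zero. Call $(p,q)$ \emph{good} if, for all $\partial$ and $r<2$,
$$
\sup_{x'\in C_r}\|\partial u(\cdot,\cdot,x')\|_{W^{1,2}_{q,p}(\sfQ_r)}\le N\ \text{ in case (a)},
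$$
$$
\sup_{x'\in C_r}\|\partial U(\cdot,\cdot,x')\|_{L_{q,p}(\sfQ_r)}\le N\ \text{ in case (b)}.
$$
Here $N$ may depend on $\partial$ and $r$. By Minkowski's inequality, it suffices to show that every admissible pair with $q\ge p$ is good. Below, $\zeta$ denotes cutoff functions vanishing near the bottom and the sides of the cylinder. By dilation, the results for $S$ apply to the strip $-4<t<0$.

The pair $(2,2)$ is good. In case (a), difference quotients in $x'$ and the interior $W^{1,2}_2$ estimate bound every $\partial u$ in $W^{1,2}_2(Q_r)$. In case (b), $V=\zeta U$ satisfies
$$
V_t-(\bar a^{ij}V)_{x^ix^j}=g^0+g^i_{x^i},\qquad |g^0|+|g^i|\le N|U| .
$$
For a test function $\phi$, solve $-z_t-\bar a^{ij}z_{x^ix^j}=\phi$, $z(0,\cdot)=0$, in $W^{1,2}_2$. For $l\ge2$, testing with $z_{x^l}$ gives
$$
\Big|\int V\phi_{x^l}\Big|=\Big|\int(g^0z_{x^l}-g^iz_{x^ix^l})\Big|\le N\|\phi\|_{L_2}.
$$
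So $U_{x^l}$ is bounded in $L_2(Q_r)$. It satisfies (b) again, and by induction every $\partial U$ is bounded in $L_2(Q_r)$. In both cases the Sobolev embedding in $x'$ gives the claim.

Next suppose that $(s,s)$ is good, $s\ge2$, and that $(p,q)$ is admissible with
\begin{equation}\label{emb}
(1/s-1/p)_++2(1/s-1/q)_+<1 .
\end{equation}
We show that $(p,q)$ is good. By Young's inequality for the heat kernel, \eqref{emb} implies that on $\sfQ_r$ the map $z\mapsto(z,z_{x^1})$ is bounded from $W^{1,2}_s$ to $L_{q,p}$ and from $W^{1,2}_{q',p'}$ to $L_{s'}$. Fix $x'$. We use Lemma \ref{L5} in dimension one, for the coefficient $\bar a^{11}$.

In case (a), put $z=\zeta\,\partial u(\cdot,\cdot,x')$. Then $z_t-\bar a^{11}z_{x^1x^1}$ is a combination, with bounded coefficients, of functions of the form $\partial u$ and $\partial u_{x^1}$. It is therefore bounded in $L_{q,p}$, and $z$ is bounded in $W^{1,2}_{q,p}$.

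In case (b), put $V=\zeta\,\partial U(\cdot,\cdot,x')$. Then $V_t-(\bar a^{11}V)_{x^1x^1}=g^0+g^1_{x^1}$, where $g^0,g^1$ are combinations of functions of the form $\partial U$, supported in some $\sfQ_r$ and bounded in $L_s$. Solve $-z_t-\bar a^{11}z_{x^1x^1}=\phi$, $z(0,\cdot)=0$. Since $(p',q')$ is admissible,
$$
\Big|\int V\phi\Big|=\Big|\int(g^0z-g^1z_{x^1})\Big|\le N\|z\|_{W^{1,2}_{q',p'}}\le N\|\phi\|_{L_{q',p'}}.
$$
So $(p,q)$ is good in both cases.

If $p\le2$, then \eqref{emb} holds with $s=2$. If $p>2$, put $s=\min(p,4)$. Then $(s,s)$ is admissible, and \eqref{emb} allows us to pass from $(2,2)$ to $(s,s)$ and from $(s,s)$ to $(p,q)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T1}}]
In Steps 1 and 2 we assume that $b^i=c=0$, $T=1$, and $R_0^{-2}\le\ep_0$. Then for \emph{every} cylinder $Q\subset X$ there is $\bar a\in\fA$ with
\begin{equation}\label{osc}
\fint_{2Q}|a-\bar a|1_S\le N\ep_0 .
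\end{equation}
Indeed, if the side of $2Q$ exceeds $R_0$, then $|2Q\cap S|\le\ep_0|2Q|$, and we take the identity matrix.

\emph{Step 1: $q\ge p$.} Let $u$ be smooth, with bounded support and $u(0,\cdot)=0$. Put $U=u_{xx}$ and $f=Lu$. For every $\bar a\in\fA$,
$$
U=\cT_{\bar a}f_1,\qquad f_1=f+(a^{ij}-\bar a^{ij})U_{ij}.
$$
Fix $p_-<s<s_1<p$, and $(p_1,q_1)$ as in Lemma \ref{L5}. Given $Q$, take $\bar a$ from \eqref{osc}, and put $w=\cT_{\bar a}(f_11_{2Q})$ and $v=U-w$. Lemma \ref{L5} and H\"older's inequality give
$$
[w]_{s,2Q}\le N[f]_{s,2Q}+N\ep_0^{1/s-1/s_1}[U]_{s_1,2Q},
$$
and \eqref{rh} gives $[v]_{q_1,p_1,Q}\le N([U]_{s,2Q}+[w]_{s,2Q})$. If $\ep_0$ is small, Lemma \ref{L4} yields $\|u_{xx}\|_{L_{q,p}}\le N\|f\|_{L_{q,p}}$. The equation then controls $u_t$, and hence $u$ and $u_x$. By density, \eqref{est} holds in $\mathring W^{1,2}_{q,p}(S)$.

For solvability we use the method of continuity along
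$$
a_\tau=(a^{11})^{\tau-1}\big(\tau a+(1-\tau)a^{11}I\big),\qquad 0\le\tau\le1 .
$$
Here $a_0=I$, $a_1=a$, and $a_\tau^{11}=(a^{11})^\tau$. The map $a\mapsto a_\tau$ is Lipschitz on the matrices of Assumption \ref{A1} and sends $\fA_d(\delta,\rho)$ into $\fA_d(\delta^3,\rho)$. So for small $\ep_0$ the estimate is uniform in $\tau$, and solvability follows from that of the heat equation.

\emph{Step 2: $q<p$.} By Step 1 for the pair $(p,p)$, the map $\cT_a:Lu\mapsto u_{xx}$ is bounded in $L_p(S)$. Let $g$ be a bounded matrix-valued function with compact support, and put $V=\cT_a^*g\in L_{p'}(S)$. Let $\bar a\in\fA$ and $\bar L=\partial_t-\bar a^{ij}\partial_{x^i}\partial_{x^j}$. For $z\in\mathring W^{1,2}_p(S)$ we have $\int VLz=\int g^{ij}z_{x^ix^j}$, and so
$$
\int_SV\bar Lz=\int_S\big(g^{ij}+(a^{ij}-\bar a^{ij})V\big)z_{x^ix^j}.
$$
By Step 1, $\bar L$ maps $\mathring W^{1,2}_p(S)$ onto $L_p(S)$. Hence
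$$
V=\cT_{\bar a}^*g_1,\qquad g_1=g+(a-\bar a)V .
$$
The pair $(p',q')$ is admissible and $q'>p'$, so we can repeat the decomposition of Step 1 with $\cT^*_{\bar a}$. The inequality \eqref{rh} applies to $\cT_{\bar a}^*(g_11_{S\setminus2Q})$ by approximating $g_1$ in $L_{p'}$ with bounded, compactly supported functions. Lemma \ref{L4} gives $\|V\|_{L_{q',p'}}\le N\|g\|_{L_{q',p'}}$. For smooth $u$ as in Step 1,
$$
\Big|\int_Sg^{ij}u_{x^ix^j}\Big|=\Big|\int_SVLu\Big|\le N\|g\|_{L_{q',p'}}\|Lu\|_{L_{q,p}}.
$$
This proves \eqref{est}, and solvability follows as before.

\emph{Step 3: the general case.} By dilation, on every strip of height $T'\le\ep_0R_0^2$ and for $u$ with zero initial value,
$$
\|u_t\|_{L_{q,p}}+\|u_{xx}\|_{L_{q,p}}\le N\|u_t-a^{ij}u_{x^ix^j}\|_{L_{q,p}},
$$
with $N$ independent of $T'$. On such a strip $\|u\|\le T'\|u_t\|$ and $\|u_x\|\le N\sqrt{T'}(\|u_t\|+\|u_{xx}\|)$ in $L_{q,p}$. So the lower order terms can be absorbed if $T'$ is small in terms of $K$. Cover $(0,T)$ by overlapping intervals of length $T'$, and apply this estimate successively to $\zeta(t)u$, where $\zeta$ vanishes at the left end of the interval and $\zeta'$ is supported in the preceding one. This gives \eqref{est}. The method of continuity along $(a_\tau,\tau b,\tau c)$ completes the proof.
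\end{proof}

\section{Proof of Theorem \ref{T2}}\label{s:sharp}

Let $\rho>1$ and put
$$
D(A,B)=\min_{1\le a\le\rho^2}|A-aB|,\qquad A,B\in\bR .
$$
We say that ${\rm P}(p,q,\rho)$ holds if there is $N$ such that
$$
\|u_{xx}\|_{L_{q,p}(\bR^2)}\le N\|D(u_t,u_{xx})\|_{L_{q,p}(\bR^2)}\qquad\text{for all }u\in C_0^\infty(\bR^2).
$$
Equivalently, $\|u_{xx}\|\le N\|u_t-au_{xx}\|$ for all such $u$ and all measurable $a$ with $1\le a\le\rho^2$.

\begin{lemma}\label{L7}
${\rm P}(p,q,\rho)$ implies ${\rm P}(p',q',\rho)$, and also ${\rm P}(p,q,\rho_1)$ for some $\rho_1>\rho$.
\end{lemma}

\begin{proof}
Replacing $\rho$ by $\rho_1$ decreases $D(A,B)$ by at most $(\rho_1^2-\rho^2)|B|$. This proves the second assertion.

The operator $\cR=\partial_x^2(\partial_t-\partial_x^2)^{-1}$ is bounded in $L_{q,p}(\bR^2)$; see \cite{Kr02}. The functions $g=u_t-u_{xx}$, $u\in C_0^\infty$, are dense in this space, and $u_t-au_{xx}=(I-(a-1)\cR)g$. So the operators $I-(a-1)\cR$ are bounded below, uniformly in $a$. By the method of continuity they are invertible, with uniformly bounded inverses. If $u\in C_0^\infty$ and $f=-u_t-au_{xx}$, then $(I-(a-1)\cR)^*u_{xx}=\cR^*f$. Hence $\|u_{xx}\|_{L_{q',p'}}\le N\|f\|_{L_{q',p'}}$. It remains to reverse time.
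\end{proof}

Let $y,\tau\in(\bR/\mathbb Z)^n$, and order the variables as $y_1,\tau_1,\dots,y_n,\tau_n$. A \emph{splitting} of $(A_0,B_0)\in\bR^2$ is a pair
$$
A=A_0+\sum_{i=1}^nd_i,\qquad B=B_0+\sum_{i=1}^ne_i,
$$
where $e_i$ and $d_i$ are bounded, $e_i$ depends only on the variables up to $y_i$ and has mean zero in $y_i$, and $d_i$ depends only on the variables up to $\tau_i$ and has mean zero in $\tau_i$. We write $\|\cdot\|_{q,p}$ for the norm of $L_q(d\tau;L_p(dy))$. The next lemma adapts Bourgain's transference argument \cite{Bo}.

\begin{lemma}\label{L8}
If ${\rm P}(p,q,\rho)$ holds, then every splitting with $D(A,B)=0$ satisfies $\|B\|_{q,p}\le N(|A_0|+|B_0|)$, with $N$ independent of the splitting and of $n$.
\end{lemma}

\begin{proof}
Since $D(A-A_0,B-B_0)\le D(A,B)+|A_0|+\rho^2|B_0|$, it suffices to prove $\|B\|_{q,p}\le N\|D(A,B)\|_{q,p}$ for all splittings of $(0,0)$. As $D$ is Lipschitz, we may assume that $d_i$ and $e_i$ are trigonometric polynomials. For a large integer $l$ put $M_i=l^{2i-1}$ and $N_i=l^{4i-1}$. Substitute $y_i=M_ix$ and $\tau_i=N_it$ in
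$$
\phi=\sum_{i=1}^n\big(M_i^{-2}\partial_{y_i}^{-2}e_i+N_i^{-1}\partial_{\tau_i}^{-1}d_i\big),
$$
where the antiderivatives have mean zero. Each term of the sequence $M_1^2,N_1,M_2^2,N_2,\dots$ is at least $l$ times the preceding one, and $M_{i+1}=l^2M_i$. Hence, uniformly,
$$
\phi_t=A+O(1/l),\qquad\phi_{xx}=B+O(1/l),\qquad|\phi|+|\phi_x|=O(1/l).
$$
Apply ${\rm P}(p,q,\rho)$ to $\zeta(t)\zeta(x)\phi$, where $0\le\zeta\in C_0^\infty(\bR)$ is not identically zero. For every continuous $\Psi$ on the torus,
$$
\int_\bR\zeta^p(x)\Psi(M_1x,\dots,M_nx)\,dx\to\int_\bR\zeta^p\,dx\int\Psi\,dy\qquad(l\to\infty),
$$
uniformly for $\Psi$ in compact sets, and likewise in $t$. Letting $l\to\infty$ gives the desired inequality.
\end{proof}

\begin{lemma}\label{L9}
Let $1<p_0<q_0<q$ and $(p_0-1)(q_0-1)=k^{-2}$. There is a sequence of splittings of one fixed point with $D(A,B)=0$ and $\|B\|_{q,p_0}\to\infty$.
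\end{lemma}

\begin{proof}
Put $P=1/k$, $\kappa=p_0-1$, and $\Sigma=P^2+\kappa=\kappa q_0$. Then $\kappa<P$ and $\rho=(P+1)/(P-1)$. Let $a_+=1$, $a_-=\rho^2$, and
$$
\beta_\pm=\frac{P(P\mp1)}{a_\pm\Sigma},\qquad c_1=\frac{\kappa(P\mp1)^2}{a_\pm p_0\Sigma},\qquad\lambda_\pm=1-a_\pm\beta_\pm=\frac{\kappa\pm P}{\Sigma}.
$$
The value of $c_1$ is the same for both signs. We have $\beta_+=\rho\beta_-$ and $\lambda_-<0<\lambda_+$, so $\rho^{-2}<\beta_-<\beta_+<1$. Moreover,
\begin{equation}\label{eig}
\lambda_\pm(\kappa\beta_\pm-p_0c_1)=\frac{p_0}{q_0}(\beta_\pm-c_1)=\frac{\kappa(P\mp1)(P\pm\kappa)}{a_\pm\Sigma^2}>0 .
\end{equation}

Fix a small $\eta>0$, represent the $\tau_i$ by points of $(0,1]$, and start from $(A_0,B_0)=(1,\beta_+)$. Suppose that $\tau_1,\dots,\tau_{i-1}>\eta$, $A_{i-1}>0$, and $B_{i-1}/A_{i-1}\in[\beta_-,\beta_+]$. Let $B_i$, as a function of $y_i$, take the two values $\beta_\pm A_{i-1}$ and have mean $B_{i-1}$. With the corresponding sign put
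$$
A_i=a_\pm B_i\quad\text{if }\tau_i\le\eta,\qquad A_i=\Big(1+\frac{\eta\lambda_\pm}{1-\eta}\Big)A_{i-1}\quad\text{if }\tau_i>\eta .
$$
The mean of $A_i$ in $\tau_i$ is $A_{i-1}$. If $\tau_i\le\eta$, we keep $(A_i,B_i)$ unchanged at all later steps. If $\tau_i>\eta$, then $B_i/A_i\in[\beta_-,\beta_+]$ again, because of the signs of $\lambda_\pm$ and the smallness of $\eta$. Thus $(A_n,B_n)$ is a splitting, and $D(A_n,B_n)=0$ everywhere.

The function $V(A,B)=A^\kappa(B-c_1A)$ is affine in $B$, so its mean is unchanged when $B_{i-1}$ is split. By \eqref{eig} and Taylor's formula, for $\tau_i>\eta$ and either sign,
$$
V(A_i,B_i)\ge\big(1+\eta p_0/q_0-N\eta^2\big)V(A_{i-1},B_i)>0 .
$$
Also $V(A_n,B_n)\le NB_n^{p_0}$ when all $\tau_i>\eta$. The set of these $\tau$ has measure $(1-\eta)^n$ and does not depend on $y$. Therefore
$$
\|B_n\|_{q,p_0}^q\ge N^{-1}\Big[(1-\eta)\big(1+\eta p_0/q_0-N\eta^2\big)^{q/p_0}\Big]^n .
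$$
Since $q>q_0$, the bracket exceeds $1$ for small $\eta$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T2}}]
We first show that ${\rm P}(p,q,\rho)$ fails. Suppose that it holds. By Lemma \ref{L7} we may pass to the dual pair if necessary and increase $\rho$ slightly. So we may assume that $k(p-1)>1$ or $k^2(p-1)(q-1)>1$.

Suppose that $k(p-1)\le1$. Choose $p_0<p$ so close to $p$ that the number $q_0$ defined by $(p_0-1)(q_0-1)=k^{-2}$ is less than $q$. Then $p_0<q_0$. Since $\|B\|_{q,p}\ge\|B\|_{q,p_0}$, Lemmas \ref{L8} and \ref{L9} contradict each other.

Suppose that $k(p-1)>1$. Choose $p_0<1+1/k$ so close to $1+1/k$ that $p_0<q_0<p$. Lemma \ref{L9}, with $p$ in place of $q$, gives splittings with $\|B\|_{p,p}\ge\|B\|_{p,p_0}\to\infty$. Insert $n$ initial steps with zero increments, call their spatial variables $y_1',\dots,y_n'$, and replace each original $\tau_i$ by $\tau_i+y_i'$. The result is again a splitting with $D=0$. Its $L_p$ norm in the spatial variables equals the original $\|B\|_{p,p}$ for every value of the time variables. This again contradicts Lemma \ref{L8}.

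Hence there are $u_n\in C_0^\infty(\bR^2)$ and measurable $a_n$ with values in $[1,\rho^2]$ such that
$$
\|u_{nxx}\|_{L_{q,p}}>n\|u_{nt}-a_nu_{nxx}\|_{L_{q,p}} .
$$
This inequality is invariant under translations and parabolic dilations. We may thus assume that $u_n$ is supported in $I_n\times\bR$, where the $I_n$ are disjoint subintervals of $(0,T)$. Put $a=a_n$ in $I_n\times\bR$ and $a=1$ elsewhere. This proves the theorem for $d=1$. For $d\ge2$ use the functions $u_n(t,x^1)\zeta(\ep_nx')$, where $0\ne\zeta\in C_0^\infty(\bR^{d-1})$ and $\ep_n$ is sufficiently small.
\end{proof}

\end{document}
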